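# Kapranov dg-manifolds from one exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Gengoux, Stiénon and Xu associated a Kapranov dg-manifold with every inclusion $A\subset L$ of real or complex Lie algebroids. We give a short, self-contained proof of their theorem. Pull $L$ and $A$ back to the formal neighbourhood of the zero section of $L/A$. The exponential of the geodesic spray carries the pullback of $A$ onto the graph of a connection. This connection is flat because automorphisms preserve subalgebras. The same construction gives a formula for all the higher brackets, the Poincaré–Birkhoff–Witt isomorphism, and the linearization criterion.

## 1. Introduction

Let $A\subset L$ be Lie algebroids over the same manifold, and put $B=L/A$. Laurent-Gengoux, Stiénon and Xu [LSX] extended Kapranov's construction for Kähler manifolds [K] to such pairs. Their main theorem gives $A[1]\oplus B$ a dg structure, unique up to canonical isomorphism. Its quadratic term represents the Atiyah class of [CSX], and its higher terms are computable from curvature. Two companion theorems give a Poincaré–Birkhoff–Witt (PBW) isomorphism and a linearization criterion.

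**Earlier proofs.** The difficulty is to construct, and then compute, a flat nonlinear $L$-connection on the formal neighbourhood of the zero section of $B$. I know of two methods that cover complex pairs, for which groupoids are not available.

1. *Transport through the PBW map* [LSX]. One defines this map recursively, proves by induction that it respects coproducts, and inverts it using Rinehart's PBW theorem [R]. The transported connection is then computed through ten lemmas on an auxiliary operator, which obeys a nonlinear recursion. For $A=0$, Blom and Posthuma [BP] shortened the first steps by writing the dual PBW map as an exponential, still relying on Rinehart's theorem.

2. *Fedosov iteration* [SX], following [EW]; see also [BV]. One builds the connection degree by degree with a Koszul homotopy, and must then prove that the result is flat. Different choices are compared through the PBW map or by a further iteration [CL].

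Other treatments of linearization are in [C], [LV] and [BSSX].

**What is new.** The theorems below are those of [LSX]. The new contribution is the construction in Section 3, in which flatness holds automatically. It uses no PBW theorem, Koszul homotopy, Bianchi identity or order-by-order solution of the flatness equation. Rinehart's theorem for Lie algebroids becomes a corollary instead of an input.

The construction also gives formula (8), which expresses all the higher brackets as a quotient of two series obeying a *linear* recursion. To my knowledge this formula is new for Lie pairs. No result of [LSX] is used.

**Borrowed ideas.** Pullback algebroids are due to Higgins and Mackenzie [HM]. Sprays and Jacobi fields are studied on them in [CGM]. The link between flat formal connections and exponential maps goes back to [EW], and spray flows are used in [CMS] to integrate real Lie algebroids locally. Deducing a PBW theorem from a module structure on the symmetric algebra is the last step of the classical proof [CE, Ch. XIII].

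## 2. Statements

Let $\Bbbk$ be $\mathbb R$ or $\mathbb C$, let $M$ be the base manifold, and put $R=C^\infty(M,\Bbbk)$. A vector bundle and its module of sections are denoted by the same letter. Tensor products are over $R$. Write $\rho$ for the anchor and $q:L\to B$ for the projection.

Choose a splitting $j:B\to L$ and put $p=1-jq$. Choose an $L$-connection $\nabla$ on $B$, with curvature $F(l,m)=[\nabla_l,\nabla_m]-\nabla_{[l,m]}$. It is *torsion-free* if
$$\nabla_l\,qm-\nabla_m\,ql=q[l,m].$$
In that case it extends the Bott representation $\nabla_a\,qm=q[a,m]$ of $A$. Torsion-free connections exist: from any connection $\nabla^0$, form
$$\nabla_{a+jc}\,b=q[a,jb]+\tfrac12\big(\nabla^0_{jc}b+\nabla^0_{jb}c+q[jc,jb]\big).$$

**Formal functions.** Let $\mathcal O=\prod_{n\ge0}S^nB^\vee$, and let $\mathfrak m$ be the ideal of series with no constant term. For a bundle $E$, put $\hat E=\mathcal O\otimes E$. Bundle maps are extended $\mathcal O$-linearly. If $(e_i)$ is a local frame of $B$ with dual frame $(y^i)$, then $y=\sum y^ie_i\in\hat B$ is globally defined.

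The $R$-linear derivations of $\mathcal O$ are the operators $\partial_c=\sum c^i\,\partial/\partial y^i$, for $c=\sum c^ie_i\in\hat B$. Each $\nabla_l$ acts on $\mathcal O$ as a derivation, through the dual connection. We define the derivation $\nabla_\lambda$ for $\lambda\in\hat L$ by $\mathcal O$-linearity.

An *action* of $L$ on $\mathcal O$ is an $R$-linear Lie algebra map $l\mapsto X_l\in\operatorname{Der}_\Bbbk\mathcal O$ with $X_l|_R=\rho(l)$. Actions of $A$ are defined in the same way.

**Kapranov dg-manifolds.** A Kapranov dg structure on $A[1]\oplus B$ is a degree-one, square-zero derivation $D$ of $\Lambda A^\vee\otimes\mathcal O$ that extends the Chevalley–Eilenberg differential $d_A$ and preserves $\Lambda A^\vee\otimes\mathfrak m$.

If we put $X_af=\iota_aDf$, then $D^2=0$ says that $a\mapsto X_a$ preserves brackets. So such a structure is the same as an action of $A$ on $\mathcal O$ preserving $\mathfrak m$. An isomorphism fixing $A[1]$ is an $R$-algebra automorphism of $\mathcal O$ that preserves $\mathfrak m$ and intertwines the actions. The structure is *linearizable* if it is isomorphic in this sense to one induced by a representation of $A$ on $B$.

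For $\mathcal R_k\in A^\vee\otimes S^kB^\vee\otimes B$, write $\mathcal R_ka=\mathcal R_k(a;y,\dots,y)\in\hat B$. With the normalization of [LSX], the notation $D=d_A^{\rm Bott}+\sum_{k\ge2}\mathcal R_k$ means
$$X_a=\nabla^{\rm Bott}_a+\sum_{k\ge2}\frac1{k!}\,\partial_{\mathcal R_ka}.$$

**Three tensors.** Define $\mathcal O$-linear maps $Z:\hat A\to\hat B$, $K:\hat B\to\hat B$ and $\kappa:\hat B\to\hat A$ by
$$Za=F(a,jy)\,y,\qquad Kb=F(jb,jy)\,y,\qquad \kappa b=\sum y^i\,p[je_i,jb]$$
for $a\in A$ and $b\in B$. For torsion-free $\nabla$, the tensor $Z$ is the *Atiyah cocycle*. Its class in $H^1(A;S^2B^\vee\otimes B)$ is the *Atiyah class*.

A prime denotes the covariant derivative in the direction $y$:
$$f'=\nabla_{jy}f,\qquad a'=\sum y^i\,p[je_i,a],\qquad b'=\sum y^i\,\nabla_{je_i}b$$
for $f\in\mathcal O$, $a\in A$ and $b\in B$. It extends by the Leibniz rule to $\hat A$, to $\hat B$, and to $\mathcal O$-linear maps between them.

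**Theorem 1** (the main theorem, [LSX, Theorem 5.7]). *A splitting $j$ and a torsion-free connection $\nabla$ determine a Kapranov dg structure $D=d_A^{\rm Bott}+\sum_{k\ge2}\mathcal R_k$ on $A[1]\oplus B$. Moreover:*

*(a) $\mathcal R_2=Z$, and each $\mathcal R_k$ is an explicit linear combination of compositions of $Z$, $K$, $\kappa$ and their iterated covariant derivatives.*

*(b) Different choices of $(j,\nabla)$ give canonically isomorphic structures.*

Let $S=\bigoplus_n S^nB$, and let $U$ be the enveloping algebra of $L$. Let $Q=U/UA$, with generator $\mathbf 1$. The filtration piece $Q^{\le n}$ is the $R$-span of the elements $l_1\cdots l_k\mathbf 1$ with $k\le n$. The coproduct and counit of $Q$ are the $U$-linear maps to $Q\otimes Q$ and $R$ sending $\mathbf 1$ to $\mathbf 1\otimes\mathbf 1$ and $1$.

**Theorem 2** ([LSX, Theorem 2.1]). *For any $j$ and any $\nabla$, there is a unique isomorphism of filtered $R$-coalgebras $\mathrm{pbw}:S\to Q$ such that $\mathrm{pbw}(1)=\mathbf 1$ and*
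$$\mathrm{pbw}(b^{n+1})=jb\cdot\mathrm{pbw}(b^n)-\mathrm{pbw}\big(\nabla_{jb}(b^n)\big)\qquad(b\in B,\ n\ge0).\tag{1}$$

**Theorem 3** ([LSX, Theorem 5.10]). *The following are equivalent.*

*(i) The structure of Theorem 1 is linearizable.*

*(ii) The Atiyah class vanishes.*

*(iii) For every $j$ there is a torsion-free $\nabla$ for which $\mathrm{pbw}$ intertwines the Bott action of $A$ on $S$ with left multiplication on $Q$.*

The additional statements of [LSX] about groupoids are proved in Section 7.

## 3. The construction

In this section $\nabla$ may have torsion. Every action of $L$ on $\mathcal O$ has the form
$$X_l=\nabla_l-\partial_{\omega(l)}$$
for a unique $\mathcal O$-linear map $\omega:\hat L\to\hat B$. Call the action *normal* if
$$\omega\equiv q \pmod{\mathfrak m}\qquad\text{and}\qquad\omega(jy)=y.\tag{2}$$

**Proposition 4.** *There is a normal action of $L$ on $\mathcal O$.*

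We first recall the pullback algebroid
$$P=\{(\lambda,X)\in\hat L\times\operatorname{Der}_\Bbbk\mathcal O\ :\ X|_R=\rho(\lambda)\}.$$
Its anchor is $(\lambda,X)\mapsto X$. For $\lambda=\sum f_rl_r$ and $\mu=\sum g_sm_s$, its bracket is
$$[(\lambda,X),(\mu,Y)]=\Big(\sum f_rg_s[l_r,m_s]+\sum X(g_s)m_s-\sum Y(f_r)l_r,\ [X,Y]\Big).$$
The condition defining $P$ makes this well defined. On pairs whose first entry lies in $L$, the bracket is componentwise. These pairs generate $P$, and the Jacobiator is $\mathcal O$-trilinear because the anchor preserves brackets. Hence the Jacobi identity holds.

Put $\lambda^h=(\lambda,\nabla_\lambda)$ and $c^v=(0,\partial_c)$, so that $P=\hat L^h\oplus\hat B^v$. For $l,m\in L$ and $b,c\in B$, evaluating commutators on $B^\vee$ gives
$$[l^h,m^h]=[l,m]^h-\big(F(l,m)y\big)^v,\qquad[l^h,b^v]=(\nabla_lb)^v,\qquad[b^v,c^v]=0.$$
Since $A$ is a subalgebroid, $P_A=\hat A^h\oplus\hat B^v$ is a Lie subalgebra of $P$.

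*Proof of Proposition 4.* Consider the *geodesic spray*
$$\Sigma=(jy)^h=\sum y^i(je_i)^h.$$
The Leibniz rule and the identity $\sum(\nabla_ly^i)e_i=-\sum y^i\nabla_le_i$ give
$$\begin{aligned}
[\Sigma,l^h]&=\sum y^i\big([je_i,l]+j\nabla_le_i\big)^h+\big(F(l,jy)y\big)^v,\\
[\Sigma,b^v]&=\sum y^i(\nabla_{je_i}b)^v-(jb)^h,\\
[\Sigma,y^v]&=-\Sigma .
\end{aligned}\tag{3}$$

Give $y^i$, $l^h$ and $b^v$ the weights $1$, $0$ and $-1$. The bracket respects weights, and $\Sigma$ has weight $1$. Therefore
$$T=e^{\operatorname{ad}\Sigma}$$
converges weight by weight to a Lie algebra automorphism of $P$. It satisfies $T(fu)=(e^{\nabla_{jy}}f)\,T(u)$ for $f\in\mathcal O$ and $u\in P$. So
$$H=T(P_A)$$
is both a Lie subalgebra and an $\mathcal O$-submodule of $P$.

By (3), $\operatorname{ad}\Sigma$ maps $\hat L^h+\mathfrak mP$ into $\mathfrak mP$, and
$$T(a^h-b^v)\equiv(a+jb)^h-b^v\pmod{\mathfrak mP}.\tag{4}$$
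Let $\pi:P\to\hat L$ be the first projection. Since $e^{\nabla_{jy}}-1$ raises the $\mathfrak m$-adic order, (4) shows that $\pi T:P_A\to\hat L$ is the isomorphism $a^h-b^v\mapsto a+jb$ plus a map that raises this order. Thus $\pi T$ is bijective, by the geometric series.

It follows that $H$ is the graph of an $\mathcal O$-linear map $\lambda\mapsto X_\lambda$:
$$H=\{(\lambda,X_\lambda):\lambda\in\hat L\}=\{\lambda^h-\omega(\lambda)^v:\lambda\in\hat L\}.$$
For $l,m\in L$, the subalgebra $H$ contains
$$[(l,X_l),(m,X_m)]=([l,m],[X_l,X_m]).$$
Hence $[X_l,X_m]=X_{[l,m]}$, and $X$ is an action.

Finally, (4) gives $\omega\equiv q$. By (3), $H$ contains $T(-y^v)=(jy)^h-y^v$, so $\omega(jy)=y$. ∎

For $a\in A$ we have $\omega(a)\in\mathfrak m\hat B$, so $X_a$ preserves $\mathfrak m$. **The restriction of this action to $A$ is the Kapranov dg structure of Theorem 1.**

## 4. The coefficients: proof of Theorem 1(a)

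Let $\nabla$ be torsion-free. Then
$$[je_i,l]+j\nabla_le_i=p[je_i,l]+j\nabla_{je_i}ql.$$
Write $(a,b,c)$ for $(a+jb)^h+c^v$, where $a\in\hat A$ and $b,c\in\hat B$. Formula (3) becomes
$$[\Sigma,(a,b,c)]=(a'+\kappa b,\ \ b'-c,\ \ c'+Za+Kb).\tag{5}$$

The subalgebra $P_A$ is the kernel of $\theta_0:(a,b,c)\mapsto b$. Let $\delta$ be the operator $b\mapsto b'$ on $\hat B$. Since $e^\delta$ is invertible, $H$ is the kernel of
$$e^{\delta}\,\theta_0\,e^{-\operatorname{ad}\Sigma}=\sum_{n\ge0}\frac{\theta_n}{n!},\qquad\text{where}\quad\theta_{n+1}=\delta\circ\theta_n-\theta_n\circ\operatorname{ad}\Sigma.\tag{6}$$

When we substitute (5), the derivatives of $a,b,c$ cancel. So $\theta_n(a,b,c)=\alpha_na+\beta_nb+\gamma_nc$ with $\mathcal O$-linear coefficients, given by $(\alpha_0,\beta_0,\gamma_0)=(0,1,0)$ and
$$\alpha_{n+1}=\alpha_n'-\gamma_nZ,\qquad\beta_{n+1}=\beta_n'-\alpha_n\kappa-\gamma_nK,\qquad\gamma_{n+1}=\gamma_n'+\beta_n.\tag{7}$$
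Here $\alpha_n$ and $\beta_n$ have degree $n$ in $y$, and $\gamma_n$ has degree $n-1$. The next three triples are
$$(0,0,1),\qquad(-Z,-K,0),\qquad(-Z',\ Z\kappa-K',\ -K).$$

Put $\alpha=\sum\alpha_n/n!=-Z/2+\cdots$ and $\gamma=\sum\gamma_n/n!=1-K/6+\cdots$. Since $(a,0,-\omega(a))\in H$, we have $\alpha a=\gamma\,\omega(a)$. Therefore $D=d_A^{\rm Bott}+\sum_{k\ge2}\mathcal R_k$, with
$$\boxed{\ \sum_{k\ge2}\frac{\mathcal R_k}{k!}=-\gamma^{-1}\alpha\ }\tag{8}$$
Expanding $\gamma^{-1}$ as a geometric series proves Theorem 1(a). ∎

The first terms are
$$\mathcal R_2=Z,\qquad\mathcal R_3=Z',\qquad\mathcal R_4=Z''+KZ,\qquad\mathcal R_5=Z'''+2K'Z+\tfrac73KZ'-\tfrac32Z\kappa Z.$$

If $\kappa=0$ and $K=0$, then (7) gives $\gamma=1$ and $\mathcal R_{k+1}=\mathcal R_k'$. This is [LSX, Proposition 5.8]. For a Kähler manifold it is Kapranov's formula.

## 5. Proofs of Theorem 2 and Theorem 1(b)

Let $\nabla$ be arbitrary, and let $X$ be any normal action. The pairing
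$$\langle f,b_1\cdots b_n\rangle=(\partial_{b_1}\cdots\partial_{b_n}f)|_{y=0}$$
identifies $S^{\le n}$ with the $R$-dual of $\mathcal O/\mathfrak m^{n+1}$. The coproduct of $S$ is dual to the product of $\mathcal O$.

Give $S$ the dual representation of $L$:
$$\langle f,l\cdot s\rangle=\rho(l)\langle f,s\rangle-\langle X_lf,s\rangle=\langle f,\nabla_ls\rangle+\langle\partial_{\omega(l)}f,s\rangle.\tag{9}$$
This makes $S$ a $U$-module. Its coproduct and counit are $U$-linear, because each $X_l$ is a derivation.

The two conditions in (2) give
$$l\cdot1=ql,\qquad l\cdot s-(ql)s\in S^{\le n}\quad\text{for } s\in S^{\le n},\tag{10}$$
$$jb\cdot b^n=b^{n+1}+\nabla_{jb}(b^n).\tag{11}$$
Indeed, (10) follows from (9) because $\partial_{\omega(l)-ql}$ preserves every power of $\mathfrak m$. For (11), the condition $\omega(jy)=y$ says that $\sum y^i\partial_{\omega(je_i)-e_i}f=0$. Pair this with $b^{n+1}$ and use $\langle y^ig,b^{n+1}\rangle=(n+1)\,y^i(b)\langle g,b^n\rangle$. The result is $\langle\partial_{\omega(jb)-b}f,b^n\rangle=0$, which is (11).

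*Proof of Theorem 2.* Since $A\cdot1=0$, there is a $U$-linear map
$$\sigma:Q\to S,\qquad u\mathbf 1\mapsto u\cdot1.$$
It respects coproducts and counits, since the maps to be compared are $U$-linear and agree on $\mathbf 1$. By (10) it is filtered, and
$$\sigma(l_1\cdots l_n\mathbf 1)\equiv(ql_1)\cdots(ql_n)\pmod{S^{\le n-1}}.$$

The class of $l_1\cdots l_n\mathbf 1$ modulo $Q^{\le n-1}$ is symmetric in the $l_i$, is $R$-linear in $l_1$, and vanishes when $l_n\in A$. It therefore defines a surjection $S^nB\to Q^{\le n}/Q^{\le n-1}$. This surjection followed by $\operatorname{gr}\sigma$ is the identity, so both maps are bijective. Hence $\sigma$ is an isomorphism of filtered coalgebras.

Put $\mathrm{pbw}=\sigma^{-1}$. Applying it to (11) gives (1). Uniqueness holds because the powers $b^n$ span $S^nB$. ∎

Since (1) determines $\sigma$, and $\sigma$ determines the action, **the normal action is unique.** Moreover, $a\cdot s=\mathrm{pbw}^{-1}(a\cdot\mathrm{pbw}(s))$. This is how [LSX] define their dg structure, so ours is equal to theirs.

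*Proof of Theorem 1(b).* Two choices of $(j,\nabla)$ give two maps $\sigma_1,\sigma_2$. The filtered coalgebra automorphism $\sigma_2\sigma_1^{-1}$ of $S$ fixes $1$ and intertwines the two $L$-actions. Its transpose is the required automorphism of $\mathcal O$.

It is canonical: since $1$ generates the $U$-module $S$, no other $U$-linear map between the two modules fixes $1$. In particular, these isomorphisms are compatible with composition. ∎

**The $L_\infty[1]$ algebra.** The Chevalley–Eilenberg differential of the $A$-module $S$ is a square-zero coderivation of $\Lambda A^\vee\otimes S$ that kills $1$. It thus defines an $L_\infty[1]$ structure on $\Lambda A^\vee\otimes B$. For torsion-free $\nabla$, (9) shows that its brackets are $d_A^{\rm Bott}$ and the $\Lambda A^\vee$-multilinear extensions of $-\mathcal R_k$. Transporting by $-\mathrm{id}$ replaces the latter with $(-1)^k\mathcal R_k$, so that the binary bracket is the Atiyah cocycle.

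## 6. Linearization: proof of Theorem 3

We first check that the Atiyah class is well defined. The tensor $Z$ does not depend on $j$, since the Bott connection is flat. The part of $D^2=0$ that raises the degree in $y$ by one is $d_A^{\rm Bott}Z=0$.

The torsion-free connections are exactly the connections $\widetilde\nabla_lb=\nabla_lb-W(ql,b)$ with $W:S^2B\to B$. Substituting into the definition of curvature gives
$$\widetilde F(a,jb)b=F(a,jb)b-\nabla_a\big(W(b,b)\big)+2W(\nabla_ab,b).$$
That is,
$$\widetilde Z=Z-d_A^{\rm Bott}W.\tag{12}$$

(ii)⇒(iii). By (12), we can choose $\nabla$ with $Z=0$. Then (7) gives $\alpha=0$, so $X_a=\nabla_a$. By (9), $a\cdot s=\nabla_as$. Since $\mathrm{pbw}$ is $U$-linear, (iii) follows.

(iii)⇒(i). For such a connection we have $a\cdot s=\nabla_as$, so $X_a=\nabla_a$ is linear. Now apply Theorem 1(b).

(i)⇒(ii). Suppose $X_a\phi=\phi\nabla^0_a$ for a representation $\nabla^0$ of $A$ on $B$ and an automorphism $\phi$ of $\mathcal O$ preserving $\mathfrak m$. Absorbing the linear part of $\phi$ into $\nabla^0$, we may assume that
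$$\phi\xi\equiv\xi+\partial_{W(y,y)}\xi\pmod{\mathfrak m^3}\qquad(\xi\in B^\vee)$$
for some $W:S^2B\to B$.

The linear terms of $X_a\phi\xi=\phi\nabla_a^0\xi$ give $\nabla_a^0=\nabla_a$. The quadratic terms give
$$\tfrac12\partial_{Za}\,\xi+[\nabla_a,\partial_{W(y,y)}]\,\xi=0.$$
Hence $Z=-2\,d_A^{\rm Bott}W$. ∎

## 7. Real pairs and groupoids

Let $\Bbbk=\mathbb R$, and let $\mathscr A\subset\mathscr L$ be local Lie groupoids integrating $A\subset L$. As in [LSX], a product $gh$ is defined when the target of $g$ is the source of $h$. The space $N=\mathscr L/\mathscr A$ fibres over $M$ by the source map.

The algebroid $L$ acts on $N$ by $Y_l(n)=\frac d{dt}\big|_0\,g_t^{-1}n$. Here $g_t$ is a path in the source fibre over the base point of $n$, leaving the unit with velocity $l$.

The derivation $\nabla_{jy}$ is now a smooth vector field on $B$. Let $\Phi_t$ be its flow. For a point $x\in B$ near the zero section, let $g^x(t)$ be the path in a source fibre that starts at the unit and satisfies $(g^x)^{-1}\dot g^x=j\Phi_t(x)$. The exponential map of [LSX] is
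$$\exp x=g^x(1)\,\mathscr A\in N.$$

**Theorem 5** ([LSX, Theorem 3.10 and the addenda to Theorems 5.7 and 5.10]).

*(a) The map $\exp$ is a fibre-preserving diffeomorphism near $M$, and the Taylor expansion of $\exp^*Y$ along $M$ is the normal action. Thus the structure of Theorem 1 is the jet of the $A$-action on $N$, and $\mathrm{pbw}$ is the push-forward by $\exp$ of fibrewise distributions supported on $M$.*

*(b) The Atiyah class vanishes if and only if some fibre-preserving diffeomorphism between neighbourhoods of $M$ in $B$ and in $N$, fixing $M$, intertwines the infinite jets of the Bott action and the $A$-action on $N$. In that case, for every $j$, one can take $\exp$ for a suitable torsion-free $\nabla$.*

*Proof.* (a) Homogeneity of the spray and uniqueness for ordinary differential equations give
$$g^{rx}(t)=g^x(rt),\qquad g^x(t+r)=g^x(t)\,g^{\Phi_t(x)}(r).$$
By the first identity, the derivative of $\exp$ along $M$ is the identity of $TM\oplus B$. So $\exp$ is a diffeomorphism near $M$, and it preserves fibres by construction. The two identities together give
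$$g^x(t)^{-1}\exp x=\exp\big((1-t)\Phi_t(x)\big).$$

Differentiating at $t=0$ shows that $X=\exp^*Y$ satisfies $X_{jy}=\nabla_{jy}-\partial_y$. This is the second condition in (2). Next, $g_t^{-1}g_t$ is the unit at the target of $g_t$. Differentiating this gives $Y_l=\rho(l)-ql$ along $M$, which is the first condition. So the Taylor expansion of $X$ is normal, and the uniqueness proved in Section 5 applies.

Consequently, $\exp_*$ is a $U$-linear isomorphism from $S$ to the fibrewise distributions on $N$ supported on $M$. It sends $1$ to the Dirac distribution $\delta_M$. Hence $\exp_*s=\mathrm{pbw}(s)\cdot\delta_M$ for all $s\in S$.

(b) If $\varphi$ is such a diffeomorphism, then by (a) the jet of $\exp^{-1}\circ\,\varphi$ linearizes the dg structure. The Atiyah class then vanishes by Theorem 3. Conversely, if the class vanishes, choose $\nabla$ with $Z=0$. Then $X_a=\nabla_a$ on $\mathcal O$, so $\exp$ has the required property. ∎
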